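\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Cl}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CE}{CentExt}
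\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Extensions of simple differential algebraic groups]{Central and non-central extensions of simple differential algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minchenko proved that a central extension of a non-commutative simple linear differential algebraic group by a unipotent group of smaller differential type splits. We remove both assumptions on the kernel and classify all central extensions of semisimple groups, over any differential field of characteristic zero. The universal one has as its kernel the product of a finite group and a group of closed $2$-forms. We show that universal central extensions exist for all perfect strongly connected groups, but not for all perfect connected ones. Over a universal field we also drop centrality, and list the modules that obstruct splitting.
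\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
The Jordan--H\"older theorem of Cassidy and Singer~\cite{JH} breaks a strongly connected linear differential algebraic group (LDAG) into almost simple pieces, and the non-commutative pieces are central extensions of simple LDAGs. Minchenko~\cite[Theorem 2]{Min} proved that a central extension $A\hookrightarrow E\twoheadrightarrow G$ of a non-commutative simple LDAG splits if $A$ is unipotent and $\tau(A)<\tau(G)$, where $\tau$ is the differential type. He deduced that these pieces are simple. He also constructed non-split extensions by $\Ga$, so some condition on $A$ is needed. Model-theoretic counterparts, under hypotheses on ranks, are found in~\cite{AC,FM}. A description of universal central extensions was promised in~\cite{Min}. The abstract~\cite{MinAbs} announces that a non-commutative simple LDAG of type $r$ has one, with center a vector group of type $r$ and rank $r(r-1)/2$. It does not identify this group, and we know of no published proof.

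In this paper we classify the central extensions of any semisimple LDAG $G$ by any commutative LDAG $A$, over any differential field of characteristic zero (Theorem~\ref{thm:main}):
$$
\CE(G,A)\simeq\Hom(\mu_G,A)\oplus\Hom(Z_G,A).
$$
Here $\mu_G$ is a finite fundamental group. If $G$ is a Chevalley group over a field of constants $K$ and $\tau(G)=r$, then $Z_G$ is the group of closed $2$-forms in $r$ variables with coefficients in~$K$. Over a universal field it follows that all central extensions of this $G$ by a unipotent $A$ split if and only if $r\le1$ or $\Hom(K,A)=0$ (Corollary~\ref{cor:split}). Minchenko's theorem is a special case of our result and is not used in the proof.

Two further questions suggest themselves. The first is whether every connected perfect LDAG has a universal central extension. We prove that this is so for all strongly connected ones (Theorem~\ref{thm:exist}), but not in general (Proposition~\ref{prop:counter}). The second is what remains of the splitting theorem when the kernel is not central. Over a universal field, a unipotent kernel is filtered by submodules of irreducible representations of $G$, and we determine exactly which such submodules admit a non-split extension (Theorem~\ref{thm:noncentral}). In particular, all extensions of a non-commutative simple $G$ by unipotent groups split if and only if $\tau(G)=0$, whereas all central ones split if and only if $\tau(G)\le1$.

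The argument in~\cite{Min} rests on the Steinberg--Matsumoto theory of abstract central extensions. We instead regard an LDAG as a group scheme with derivations, in the spirit of Buium~\cite{Buium}, and use the theorems of Kassel~\cite{Kassel} and Garland--Lepowsky~\cite{GL} on current algebras. Similar Lie algebra computations occur for conformal algebras and pseudoalgebras~\cite{BKV,BDK}. Our explicit cocycles are skew-symmetrizations of those in~\cite[Section 4]{Min}.

Section~\ref{sec:Prelim} fixes notation and collects known facts. Theorems~\ref{thm:main} and~\ref{thm:exist} are proved in Section~\ref{sec:Main}. Section~\ref{sec:Construction} gives equations for the universal extension, and the counterexample. Non-central extensions are treated in Section~\ref{sec:Noncentral}.

\section{Preliminaries}\label{sec:Prelim}
We refer to \cite{Cassidy,CassidyRep} and \cite[Section 2]{Min} for LDAGs, and to \cite{Waterhouse} for affine group schemes.

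\subsection{Definitions and conventions}\label{sec:conv}
Let $k$ be a field of characteristic $0$ with commuting derivations $\Delta=\{\partial_1,\ldots,\partial_m\}$. Let $\U$ be a universal $\Delta$-field over $k$, and $C$ its field of constants. The ring $D=k[\Delta]$ of linear differential operators is left Noetherian.

An LDAG $G$ over $k$ is given by a $\Delta$-finitely generated differential Hopf algebra $k\{G\}$. We identify $G$ with its group of $\U$-points. Topological terms refer to the Kolchin topology unless we say otherwise. Morphisms of LDAGs are differential polynomial and have closed images, and bijective morphisms are isomorphisms. We write $\Hom$ for morphisms over the base field. If $I_G\subset k\{G\}$ is the augmentation ideal, then $I_G/I_G^2$ is a finitely generated $D$-module.

The closure of the commutator subgroup is denoted $[G,G]$, and $G$ is \emph{perfect} if $G=[G,G]$. A connected $G$ is \emph{simple} if its proper closed normal subgroups over $k$ are finite, and \emph{semisimple} if its radical is trivial. The \emph{strong identity component} $G_0$ is the smallest closed subgroup with the same type and typical differential dimension as $G$. It is normal, and $\tau(G/G_0)<\tau(G)$ for infinite $G$. One calls $G$ \emph{strongly connected} if $G=G_0$. In that case $G$ is connected and all its non-trivial quotients over $\U$ have type $\tau(G)$ \cite[Section 2.2.1]{JH}.

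The group of classes of central extensions of $G$ by $A$ in the category of LDAGs over $k$ is denoted $\CE(G,A)$. A central extension of $G$ is \emph{universal} if it has exactly one morphism over $G$ to each central extension of $G$. If $Z$ is its kernel, push-out gives $\Hom(Z,A)\simeq\CE(G,A)$, naturally in~$A$.

\subsection{The underlying group scheme}\label{sec:scheme}
Forgetting the derivations, we get an affine group scheme $G^\natural:=\Spec k\{G\}$, which is the inverse limit of its algebraic quotients. The group $G$ is Zariski dense in each of these quotients. So they are connected, or perfect, whenever $G$ is. An inclusion of Hopf algebras is faithfully flat, and Hopf algebras in characteristic $0$ are reduced. Hence $G\mapsto G^\natural$ preserves short exact sequences. In particular, if $E\to G$ is surjective, a differential polynomial function on $E$ that is constant on the fibers comes from~$G$.

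For a $k$-algebra $R$, let $\partial_i$ act on $R[[t_1,\ldots,t_m]]$ as $\partial/\partial t_i$, and map $k$ to this ring by the Taylor expansion $a\mapsto\sum_\beta\partial^\beta(a)t^\beta/\beta!$. Taylor expansion also gives
\begin{equation}\label{eq:taylor}
G^\natural(R)=G(R[[t_1,\ldots,t_m]]),
\end{equation}
the value of $f\in k\{G\}$ at a point $g$ of $G^\natural(R)$ being $f(g)|_{t=0}$. For $G\subset\GL_n$, this shows that the kernel of $G^\natural\to\GL_n$ is unipotent, that is, a limit of unipotent algebraic groups. Thus $G$ is unipotent if and only if $G^\natural$ is.

Let $G$ be connected and perfect, and let $U_G$ be the largest normal unipotent subgroup of $G^\natural$. Then $H_G:=G^\natural/U_G$ is the Zariski closure of $G$ in $\GL_n$ modulo its unipotent radical. It is a semisimple algebraic group, and its formation commutes with base change. The inclusion $k[H_G]\subset k\{G\}$ defines a morphism of LDAGs $G\to H_G$ with unipotent kernel. We denote by $\mu_G$ the kernel of the simply connected cover $H_G^\scn\to H_G$.

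\subsection{Commutative unipotent LDAGs}
For a commutative unipotent $A$, put $M(A):=\Hom(A,\Ga)$. As the characteristic is $0$, we have $k\{A\}=\Sym_kM(A)$. Therefore $A\mapsto M(A)$ is an anti-equivalence with the category of finitely generated $D$-modules, and $A(R)=\Hom_D(M(A),R)$ for every $\Delta$-$k$-algebra~$R$.

\subsection{Simple LDAGs}\label{sec:simple}
For $S\subset\U\Delta$, let $\U^S$ be the field of common constants of $S$. It is algebraically closed. We also regard it as a closed subgroup of $\Ga$.

\begin{theorem}[{\cite[Theorems 15 and 17]{CassidyClassification}}]\label{thm:Cassidy}
A semisimple LDAG over $\U$ is an almost direct product of non-commutative simple ones. Each of those is isomorphic to $H(K)$, where $H$ is a split simple algebraic group over $\Q$ and $K=\U^S$ for some $S\subset\U\Delta$.
\end{theorem}

A non-commutative simple $G$ over $k$ is semisimple, and its factors over $\U$ all have type $\tau(G)$ \cite[Section 3.2]{Min}.

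Given $K$, we take $S$ to be the space of all elements of $\U\Delta$ that vanish on $K$. For $x\in\U$, let $dx$ be the functional $\xi\mapsto\xi(x)$ on $\U\Delta$. These functionals span the dual of $\U\Delta$. Choose a basis $dx_1,\ldots,dx_m$ such that $x_1,\ldots,x_r\in K$ and $dx_1,\ldots,dx_r$ span $\U\,dK$. The elements of the dual basis commute, because their brackets lie in $\U\Delta$ and kill all $x_j$. The last $m-r$ of them span $S$. Replacing $\Delta$ with this dual basis changes neither the differential polynomials over $\U$ nor their orders. So, when working over $\U$ with one field $K$, we may use \emph{adapted coordinates}:
$$
\partial_i(x_j)=\delta_{ij},\qquad K=\U^{\{\partial_{r+1},\ldots,\partial_m\}},\qquad M(K)=\U[\partial_1,\ldots,\partial_r].
$$
For $G=H(K)$ we get $\tau(G)=\tau(K)=r$ and, by \eqref{eq:taylor},
\begin{equation}\label{eq:jets}
G^\natural(R)=H(R[[t_1,\ldots,t_r]]),\qquad H_G=H.
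\end{equation}

\subsection{Differential forms}\label{sec:forms}
Let $\Omega^p\simeq\Ga^{\binom mp}$ be the LDAG over $k$ of alternating $p$-forms on $\U\Delta$. The de Rham differential $d:\Omega^p\to\Omega^{p+1}$ is a morphism, and does not depend on the choice of a basis of $\U\Delta$. For $K$ and $S$ as above, put
$$
\Cl^p_K:=\{\omega\in\Omega^p\ :\ d\omega=0,\ \ \omega(\xi,\cdot,\ldots,\cdot)=0\ \text{ for all }\xi\in S\}.
$$
In adapted coordinates, let $\Omega^p_K\simeq K^{\binom rp}$ be the group of $p$-forms in $dx_1,\ldots,dx_r$ with coefficients in $K$. Then $\Cl^p_K$ is the group of closed forms in $\Omega^p_K$. By \eqref{eq:taylor}, $(\Cl^p_K)^\natural(\U)$ consists of the closed formal $p$-forms in $t_1,\ldots,t_r$. We have
\begin{equation}\label{eq:poincare}
d\,\Omega^{p-1}_K=\Cl^p_K\qquad(p\ge1).
\end{equation}
Indeed, by the formal Poincar\'e lemma, $d$ is surjective on the $\U$-points of the underlying schemes. So it is injective on functions, and its image is both dense and closed.

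\subsection{The module $\HH^2(G)$}\label{sec:H2}
A \emph{cocycle} on $G$ is a function $c\in k\{G\times G\}$ with
$$
c(g,h)+c(gh,l)=c(h,l)+c(g,hl).
$$
The \emph{coboundary} of $u\in k\{G\}$ is $\delta u(g,h):=u(g)+u(h)-u(gh)$. Cocycles modulo coboundaries form a $D$-module $\HH^2(G)$. We have $\HH^2(G_\U)=\U\otimes_k\HH^2(G)$, so finite generation of $\HH^2(G)$ can be tested over~$\U$.

Let $k=\U$, and let $\fg^\natural$ be the inverse limit of the Lie algebras of the algebraic quotients of $G^\natural$. A cochain on $\fg^\natural$ is \emph{continuous} if it comes from one of these Lie algebras. We write $\Ho^2_{\rm ct}(\fg^\natural)$ for continuous cohomology with trivial coefficients. If $c''$ is the mixed second derivative of a cocycle $c$ at $(1,1)$, then $\omega_c(X,Y):=c''(X,Y)-c''(Y,X)$ is a continuous cocycle. This defines a linear map $\HH^2(G)\to\Ho^2_{\rm ct}(\fg^\natural)$.

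\begin{theorem}[\cite{Kassel}]\label{thm:Kassel}
Let $\fh$ be a split simple Lie algebra over a field $F$ of characteristic $0$, with Killing form $\kappa$, and let $P$ be a commutative unital $F$-algebra. Then $Xa\wedge Yb\mapsto\kappa(X,Y)\,a\,db$ induces an isomorphism $\Ho_2(\fh\otimes P)\simeq\Omega^1_{P/F}/dP$.
\end{theorem}

\section{Main Result}\label{sec:Main}
We can now state the classification.

\begin{theorem}\label{thm:main}
Let $G$ be a semisimple LDAG over $k$, and let $G_i\simeq H_i(K_i)$, $1\le i\le s$, be its simple factors over $\U$. Then $G$ has a universal central extension. Its kernel is $\mu_G\times Z_G$, where $Z_G$ is a commutative unipotent LDAG over $k$ with
$$
(Z_G)_\U\simeq\Cl^2_{K_1}\times\cdots\times\Cl^2_{K_s}.
$$
If $s=1$, then $\Cl^2_{K_1}\subset\Omega^2$ is defined over $k$ and is $k$-isomorphic to $Z_G$. For every commutative LDAG $A$ over $k$,
$$
\CE(G,A)\simeq\Hom(\mu_G,A)\oplus\Hom(Z_G,A).
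$$
\end{theorem}

The proof also describes the $k$-structure of $Z_G$ when $s>1$.

\begin{corollary}\label{cor:split}
Let $G$ be a non-commutative simple LDAG, and $A$ a commutative LDAG, over~$k$.
\begin{enumerate}
\item Let $k=\U$ and $G=H(K)$. All central extensions of $G$ by $A$ split if and only if $\Hom(\mu_G,A)=0$ and, in addition, $\tau(G)\le1$ or $\Hom(K,A)=0$.
\item Let $k$ be arbitrary and $A$ unipotent. All central extensions of $G$ by $A$ split if $\tau(G)\le1$, or if $\Hom(K_i,A_\U)=0$ for all $i$. The last condition holds when $\tau(A)<\tau(G)$.
\item If $\tau(G)\ge2$, then $G$ has a non-split central extension by $\Ga$ over $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $r=\tau(G)$ and let $K$ be one of the $K_i$. If $r\le1$, then $\Cl^2_K=0$. If $r\ge2$, we have surjections $K^r\to\Cl^2_K\to K$. The first is \eqref{eq:poincare}. The second takes the coefficient of $dx_1\wedge dx_2$. It sends $d(a\,dx_2)$ to $\partial_1a$, and $\partial_1:K\to K$ is onto because the ring $M(K)$ has no zero divisors. So $\Hom(\Cl^2_K,A_\U)=0$ if and only if $\Hom(K,A_\U)=0$.

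A proper closed subgroup of $K$ is killed by a non-zero element of $\U[\partial_1,\ldots,\partial_r]$, so it has type less than $r$. Thus non-trivial quotients of $K$ have type $r$, and $\Hom(K,A_\U)=0$ if $\tau(A)<r$. Since unipotent groups have no torsion, all the assertions follow from Theorem~\ref{thm:main}.
\end{proof}

For example, let $K=\U^{\{\partial_3,\ldots,\partial_m\}}$ and $A=\U^{\{\partial_1\}}$. Then $\Hom(K,A)=0$. So every central extension of $H(K)$, which has type $2$, by $A$, which has type $m-1$, splits.

The existence part of Theorem~\ref{thm:main} holds well beyond semisimple groups.

\begin{theorem}\label{thm:exist}
Let $G$ be a connected perfect LDAG over $k$.
\begin{enumerate}
\item $G$ has a universal central extension if and only if the $D$-module $\HH^2(G)$ is finitely generated. The kernel is then $\mu_G\times Z_G$, where $Z_G$ is the commutative unipotent LDAG with $M(Z_G)=\HH^2(G)$.
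\item This condition holds if $G$ has a dense finitely generated subgroup. In particular, it holds if $G$ is strongly connected.
\end{enumerate}
\end{theorem}

We first pass from cocycles to Lie algebras, and then classify extensions with unipotent kernel. The two theorems are proved in Sections~\ref{sec:proofexist} and~\ref{sec:proofmain}.

\subsection{Central Lemma}

\begin{lemma}\label{lem:central}
Let $G$ be a connected perfect LDAG over $\U$.
\begin{enumerate}
\item The map $\HH^2(G)\to\Ho^2_{\rm ct}(\fg^\natural)$ is injective.
\item If $g_1,\ldots,g_n$ generate a dense subgroup of $G$, then the $D$-module $\HH^2(G)$ is a subquotient of $(I_G/I_G^2)^n$. In particular, it is finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
Constants are coboundaries, so we consider only cocycles $c$ with $c(1,1)=0$. They satisfy $c(g,1)=c(1,g)=0$. Let $Q$ be an algebraic quotient of $G^\natural$ on which $c$ is defined; we enlarge it when needed. Let $Q_c$ be $Q\times\Ga$ with the product $(x,a)(y,b)=(xy,a+b+c(x,y))$. Its Lie algebra is $\fq\oplus\U$, where $\fq=\Lie Q$, with the bracket $([X,Y],\omega_c(X,Y))$.

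We claim that $c$ is a coboundary as soon as $\U$ has a complementary ideal in $\Lie Q_c$. Since $\fq$ is perfect, such an ideal is the derived algebra, which is $\Lie[Q_c,Q_c]$. Then $[Q_c,Q_c]\cap\Ga$ is finite, hence trivial. So $[Q_c,Q_c]\to Q$ is an isomorphism. If its inverse is $x\mapsto(x,u(x))$, then $c=-\delta u$, as claimed.

If $\omega_c(X,Y)=\psi([X,Y])$ for a continuous $\psi$, the graph of $\psi$ is a complementary ideal. This proves~(1).

For $g\in G$, put $u_{c,g}(x):=c(g,x)-c(gxg^{-1},g)$. This function lies in $I_G$, depends $D$-linearly on $c$, and satisfies
$$
(g,0)(x,0)(g,0)^{-1}=(gxg^{-1},u_{c,g}(x))\quad\text{in }Q_c.
$$
Consider the $D$-linear map $c\mapsto(u_{c,g_i})_i\in(I_G/I_G^2)^n$, and let $c$ be in its kernel. For $Q$ large enough, each $u_{c,g_i}$ has zero differential at $1\in Q$. So the subspace $\fq\oplus0$ is stable under the adjoint action of all $(g_i,0)$. These elements and the central $\Ga$ generate a Zariski dense subgroup of $Q_c$. Hence $\fq\oplus0$ is an ideal, and $c$ is a coboundary. Thus $\HH^2(G)$ is a quotient of the image of our map, which proves~(2).
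\end{proof}

\subsection{Extensions with unipotent kernel}
We cannot assume that an extension has a differential polynomial section. The next lemma serves as a substitute.

\begin{lemma}\label{lem:lift}
Let $A\hookrightarrow E\twoheadrightarrow G$ be an extension of LDAGs, central or not. For each $\ell\in\Hom(A,\Ga)$ there is an $f\in k\{E\}$ with $f(ae)=\ell(a)+f(e)$ for all $a\in A$, $e\in E$.
\end{lemma}
\begin{proof}
The faithfully flat map $E^\natural\to G^\natural$ is an $A^\natural$-torsor. Its push-out along $\ell$ is a torsor under the additive group over an affine scheme, hence is trivial. A trivialization is a function $f$ as required.
\end{proof}

We call such an $f$ a \emph{lift} of $\ell$. It is unique up to adding an element of $k\{G\}$. Suppose that $A$ is central and unipotent. Then $\delta f$ is invariant under $A\times A$, so it is a cocycle on $G$. Its class $\varphi_E(\ell)\in\HH^2(G)$ depends only on $\ell$. The map $\varphi_E$ is $D$-linear, because $Lf$ lifts $L\ell$ for $L\in D$.

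\begin{proposition}\label{prop:unip}
Let $G$ be perfect and let $A$ be commutative unipotent. Then $E\mapsto\varphi_E$ is a bijection $\CE(G,A)\to\Hom_D(M(A),\HH^2(G))$, natural in~$A$.
\end{proposition}
\begin{proof}
Naturality follows from the definition. Given $\varphi:M(A)\to\HH^2(G)$, let $P$ be the $D$-module of pairs $(\ell,c)$, where $\ell\in M(A)$ and $c$ is a cocycle in the class $\varphi(\ell)$. Since $G$ is perfect, $\delta$ is injective on $k\{G\}$. So, with $\iota(u):=(0,\delta u)$, we have an exact sequence
\begin{equation}\label{eq:P}
0\to k\{G\}\stackrel{\iota}{\to}P\to M(A)\to0.
\end{equation}
For a $\Delta$-$k$-algebra $R$, the cocycle identity makes $G(R)\times\Hom_D(P,R)$ a group under
$$
(g,p)(h,q):=(gh,\ p+q-\nu_{g,h}),\qquad\nu_{g,h}(\ell,c):=c(g,h).
$$
For each $u\in k\{G\}$, the map $(g,p)\mapsto p(\iota u)-u(g)$ is a homomorphism to $R$. Let $E_\varphi(R)$ be the common kernel of these maps. The functor $E_\varphi$ is represented by
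$$
k\{G\}\otimes_{\Sym k\{G\}}\Sym P.
$$
This algebra is $\Delta$-generated by generators of $k\{G\}$ and preimages in $P$ of generators of $M(A)$. So $E_\varphi$ is an LDAG. A $k$-linear splitting of \eqref{eq:P} identifies the algebra, without its derivations, with $k\{G\}\otimes\Sym M(A)$. Hence $E_\varphi\to G$ is surjective. Its kernel is central and consists of the elements $(1,a+\nu_{1,1})$ with $a\in\Hom_D(M(A),R)=A(R)$. The function $(g,p)\mapsto p(\ell,c)$ is a lift of $\ell$ with coboundary $c$. Thus $\varphi_{E_\varphi}=\varphi$.

Conversely, let $\pi:E\to G$ be a central extension with $\varphi_E=\varphi$. For $(\ell,c)\in P$ there is exactly one lift $f_{\ell,c}$ of $\ell$ with $\delta f_{\ell,c}=c$. By uniqueness, it depends $D$-linearly on $(\ell,c)$, and $f_{\iota u}=u\circ\pi$. Therefore
$$
e\mapsto\bigl(\pi(e),\ (\ell,c)\mapsto f_{\ell,c}(e)\bigr)
$$
is a morphism $E\to E_\varphi$. It induces the identity on $A$ and on $G$, so it is an isomorphism of extensions.
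\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{sec:proofexist}
Suppose that $G$ has a universal central extension, with kernel $Z$. By Proposition~\ref{prop:unip},
$$
\HH^2(G)\simeq\CE(G,\Ga)\simeq\Hom(Z,\Ga).
$$
By naturality these are isomorphisms of modules over $D=\End(\Ga)$. An additive character with zero differential is trivial, so $\Hom(Z,\Ga)$ embeds in $I_Z/I_Z^2$. Hence $\HH^2(G)$ is finitely generated.

Suppose now that $\HH^2(G)=M(Z_G)$ is finitely generated. Let $E_\id$ be the extension of $G$ by $Z_G$ that corresponds to the identity of $\HH^2(G)$. By Proposition~\ref{prop:unip}, every central extension of $G$ with unipotent kernel is a push-out of $E_\id$, and so receives a morphism from it.

The group $E_\id$ is perfect. Indeed, $E_\id/[E_\id,E_\id]$ is a quotient of $Z_G$, so it suffices to show that every morphism $f:E_\id\to\Ga$ is zero. Such an $f$ lifts $\ell:=f|_{Z_G}$ and has $\delta f=0$. Hence $\ell=\varphi_{E_\id}(\ell)=0$. So $f$ factors through $G$, and $f=0$.

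Next, let $G^\scn:=G\times_{H_G}H_G^\scn$, a central extension of $G$ by $\mu_G$. Since $H_G^\scn\to H_G$ is \'etale, \eqref{eq:taylor} gives $(G^\scn)^\natural=G^\natural\times_{H_G}H_G^\scn$. This is an extension of $H_G^\scn$ by $U_G$, so $G^\scn$ is connected. The subgroup $[G^\scn,G^\scn]$ has finite index, so $G^\scn$ is perfect. Put
$$
\widetilde G:=G^\scn\times_GE_\id.
$$
This is a central extension of $G$ by $\mu_G\times Z_G$. As $\widetilde G/Z_G$ and $\widetilde G/\mu_G$ are perfect, $\widetilde G/[\widetilde G,\widetilde G]$ is a quotient both of the connected group $Z_G$ and of the finite group $\mu_G$. Thus $\widetilde G$ is perfect. It follows that $\widetilde G$ has at most one morphism over $G$ to any central extension $A\hookrightarrow E\twoheadrightarrow G$.

Let us construct such a morphism. The group $E':=[E^\circ,E^\circ]$ is connected and maps onto $G$. Since $E=AE'$, it is perfect. So we may assume that $E$ is connected and perfect. The image of $U_E$ in $G^\natural$ is a normal unipotent subgroup with semisimple quotient, so it equals $U_G$. Hence $H_E\to H_G$ is surjective, and its kernel is the Zariski closure of the image of $A$. This kernel is central in a semisimple group. So it is finite, and equals the image of $A$.

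Therefore $A_u:=\Ker(A\to H_E)$ is a unipotent subgroup of finite index in $A$, and
$$
E/A_u\simeq G\times_{H_G}H_E.
$$
The isogeny $H_G^\scn\to H_E$ over $H_G$ gives a morphism $G^\scn\to E/A_u$. Since $A_u$ is uniquely divisible, $A=A_u\times F$, where $F$ is the finite torsion subgroup of $A$. The extension $E/F$ has unipotent kernel, so there is a morphism $E_\id\to E/F$. Together these give
$$
\widetilde G\to(E/A_u)\times_G(E/F)=E.
$$
This proves part (1). Part (2) follows from Lemma~\ref{lem:central}(2), applied to $G_\U$, and from the next proposition. Dense finitely generated subgroups of other classes of LDAGs are studied in~\cite{Singer,MOS}.

\begin{proposition}\label{prop:dfg}
A perfect strongly connected LDAG $G$ has a dense finitely generated subgroup.
\end{proposition}
\begin{proof}
We work over $\U$. First let $G=H(K)$, with root subgroups $u_\alpha$, and use adapted coordinates. The finitely many elements $u_\alpha(1)$ and $\alpha^\vee(\sqrt{x_i})$, $i\le r$, generate a group that contains all $u_\alpha(\ZZ[x_1,\ldots,x_r])$. No non-zero element of $M(K)$ kills $\ZZ[x_1,\ldots,x_r]$, so this ring is dense in $K$. The groups $u_\alpha(K)$ generate $H(K)$, which settles this case.

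In general, let $G\ne1$ and $r=\tau(G)$. Let $\mathcal F$ be the set of closures of finitely generated subgroups of $G$. If $N\neq G$ is a closed normal subgroup, then $G/N$ is connected and perfect, so it is not solvable. By Theorem~\ref{thm:Cassidy}, it has a non-commutative simple quotient $Q$. We have $\tau(Q)=r$ because $G$ is strongly connected. By the first paragraph,
\begin{itemize}
\item[($*$)] every $T\in\mathcal F$ lies in some $T'\in\mathcal F$ that maps onto $Q$.
\end{itemize}
Taking $N=1$, we see that $\mathcal F$ has members of type $r$. Their typical dimensions are integers bounded by that of $G$. Choose a member $T$ of type $r$ for which this integer is maximal.

If $T\subset T'\in\mathcal F$, then $T$ and $T'$ have the same type and typical dimension. So $T'_0=T_0$, and $T'$ normalizes $T_0$. Since $T'$ can contain any given element of $G$, the group $T_0$ is normal in $G$. If $T_0\ne G$, apply ($*$) with $N=T_0$. Then $T'/T'_0$ maps onto $Q$, although $\tau(T'/T'_0)<r$. This contradiction shows that $T=G$.
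\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
By Theorem~\ref{thm:exist}(1), it suffices to compute $\HH^2(G)$. We first write down cocycles over $k$, and then check over $\U$ that they account for everything.

Choose a $k$-basis of $\Lie H_G$, and denote the matrix of $g\in G$ in the adjoint representation again by $g$. Let $k'$ be the algebra of endomorphisms of the $H_G$-module $\Lie H_G$. Consider the vector group $W:=\Hom_k(k',\Omega^2)$ over $k$, and define $c:G\times G\to W$ by
\begin{equation}\label{eq:cocycle}
c(g,h)(\varepsilon):=\tfrac12\tr\bigl(\varepsilon\,g^{-1}dg\wedge dh\,h^{-1}\bigr),\qquad\varepsilon\in k'.
\end{equation}
This is the cup square of the $1$-cocycle $g\mapsto dg\,g^{-1}$ for the invariant pairing $\frac12\tr(\varepsilon\,X\wedge Y)$. So $c$ satisfies the cocycle identity, and we get a $D$-linear map
$$
\Phi:M(W)\to\HH^2(G),\qquad L\mapsto[L\circ c].
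$$
A change of basis $g\mapsto bgb^{-1}$ alters the $1$-cocycle by the coboundary $\vartheta-g\vartheta g^{-1}$, where $\vartheta=b^{-1}db$. Hence it alters $c$ by the coboundary of a differential polynomial map $G\to W$. Thus $\Phi$ does not depend on the basis, and $\Phi_\U$ can be computed in any $\U$-basis.

Over $\U$, the isogeny $\prod G_i\to G$ gives $\Lie H_G=\bigoplus\Lie H_i$ and $\fg^\natural=\bigoplus\fg_i^\natural$. The projections to the summands $\Lie H_i$ form a basis of $k'\otimes\U$, so $W_\U=(\Omega^2)^s$. We claim:
\begin{equation}\label{eq:claim}
\text{$\Phi_\U$ is onto, and its kernel consists of the $L$ that vanish on $\textstyle\prod_i\Cl^2_{K_i}$.}
\end{equation}
Granting this, $\Phi$ is onto. Its kernel then cuts out a $k$-subgroup $Z_G\subset W$ with $M(Z_G)=\HH^2(G)$ and $(Z_G)_\U=\prod\Cl^2_{K_i}$. If $s=1$, then $W=\Omega^2$. So the theorem follows from \eqref{eq:claim}.

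To prove \eqref{eq:claim}, let $k=\U$. By Lemma~\ref{lem:central}(1), we may replace $\Phi$ with the composite
$$
\Phi':M(W)\to\HH^2(G)\hookrightarrow\Ho^2_{\rm ct}(\fg^\natural).
$$
The Lie algebras $\fg_i^\natural$ are perfect and commute with each other. So every $2$-cocycle vanishes on $\fg_i^\natural\times\fg_j^\natural$ for $i\ne j$, and $\Ho^2_{\rm ct}(\fg^\natural)=\bigoplus\Ho^2_{\rm ct}(\fg_i^\natural)$. Use a basis made of $\Q$-bases of the $\Lie H_i$. Then the $i$th component of $c$, pulled back to $\prod G_j$, is the cocycle \eqref{eq:cocycle} of $G_i$. Hence $\Phi'$ is the direct sum of the corresponding maps for the $G_i$, and we may assume that $G=H(K)$.

Use adapted coordinates, and let $\fh=\Lie H_\U$ and $P=\U[t_1,\ldots,t_r]$. By \eqref{eq:jets}, $\fg^\natural=\fh\otimes\U[[t_1,\ldots,t_r]]$. Its continuous cochains are the cochains on $\fh\otimes P$ that vanish in large total degree. So $\Ho^2_{\rm ct}(\fg^\natural)$ is the graded dual of $\Ho_2(\fh\otimes P)$. By Theorem~\ref{thm:Kassel} and the Poincar\'e lemma,
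$$
Xa\wedge Yb\mapsto\kappa(X,Y)\,da\wedge db
$$
is a graded isomorphism from $\Ho_2(\fh\otimes P)$ to the space $\Cl^2(P)$ of closed polynomial $2$-forms. On the other hand, differentiating \eqref{eq:cocycle} gives
$$
\omega_{L\circ c}(Xa,Yb)=\kappa(X,Y)\,L(da\wedge db)|_{t=0}.
$$
Thus $\Phi'(L)$ is the functional $\omega\mapsto L(\omega)|_{t=0}$ on $\Cl^2(P)$. Every finite linear combination of Taylor coefficients has this form, so $\Phi'$ is onto. The homogeneous components of a closed formal form are closed. Hence $\Phi'(L)=0$ if and only if $L$ vanishes on $(\Cl^2_K)^\natural(\U)$, that is, on $\Cl^2_K$. This proves \eqref{eq:claim} and the theorem.\qed

\begin{remark}
Let $r\ge2$. By \eqref{eq:poincare}, the sequence $0\to C\to K\to K^r\to\Cl^2_K\to0$ is exact. So $\Cl^2_K$ has type $r$ and typical dimension $r-1$. The number $r(r-1)/2$ from \cite{MinAbs} appears as the number of coefficients of a $2$-form: $\Cl^2_K$ is a subgroup of $K^{r(r-1)/2}$, and a proper one when $r\ge3$.
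\end{remark}

\begin{remark}
Linearity of the extension is not essential. Let a central extension $E$ of $G$ be a Kolchin closed subgroup of an arbitrary algebraic group. The derived group of a connected algebraic group is affine~\cite{Rosenlicht}. So $[E^\circ,E^\circ]$ is an LDAG, and it is a central extension of $G$. Hence $\widetilde G$ has a unique morphism to $E$ over $G$. Every differential algebraic group embeds in an algebraic group by a theorem of Pillay~\cite{Pillay}; see \cite[Section 2]{BCM} for several derivations.
\end{remark}

\section{Two constructions of central extensions}\label{sec:Construction}
From now on $k=\U$.

\subsection{Equations for the universal extension}
Let $G=H(K)$. Use adapted coordinates and a $\Q$-basis of $\Lie H$, and put
$$
c(g,h)=\tfrac12\tr(g^{-1}dg\wedge dh\,h^{-1})\in\Omega^2_K,\qquad w(g):=\tfrac16\tr\bigl((g^{-1}dg)^3\bigr)\in\Omega^3_K.
$$
The following is an algebraic version of the Wess--Zumino construction for groups of smooth maps; see~\cite{LMNS}.

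\begin{proposition}
If $H$ is simply connected, the universal central extension of $G$ is
$$
\{(g,\omega)\in G\times\Omega^2_K\ :\ d\omega=w(g)\},\qquad(g,\omega)(h,\eta)=(gh,\ \omega+\eta-c(g,h)).
$$
\end{proposition}
\begin{proof}
Let $\lambda=g^{-1}dg$ and $\rho=dh\,h^{-1}$. Then $d\lambda=-\lambda^2$, $d\rho=\rho^2$ and $(gh)^{-1}d(gh)=h^{-1}(\lambda+\rho)h$. This gives the Polyakov--Wiegmann identity
$$
w(gh)-w(g)-w(h)=\tfrac12\tr(\lambda^2\rho+\lambda\rho^2)=-dc(g,h).
$$
So $(g,\omega)\mapsto d\omega-w(g)$ is a homomorphism on $G\times\Omega^2_K$, and our set $E$ is its kernel. The form $w(g)$ is closed because $\tr(\lambda^4)=0$. By \eqref{eq:poincare}, $E\to G$ is onto. Its kernel is $\Cl^2_K$ and is central. For $L\in M(\Omega^2)$, the function $(g,\omega)\mapsto L(\omega)$ lifts $L|_{\Cl^2_K}$ and has coboundary $L\circ c$. Thus $\varphi_E$ is the isomorphism induced by $\Phi$, and $E\simeq E_\id$. Finally, $\mu_G=1$.
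\end{proof}

\subsection{A perfect group with no universal extension}

\begin{proposition}\label{prop:counter}
If $m\ge1$, the connected perfect LDAG $G=\U^2\rtimes\SL_2(C)$ has no universal central extension.
\end{proposition}
\begin{proof}
The forms $\beta_n(v,w):=\det(\partial_1^nv,\partial_1^nw)$ on $\U^2$ are biadditive and $\SL_2(C)$-invariant. So $c_n((v,g),(w,h)):=\beta_n(v,gw)$ is a cocycle on $G$. Let $e_1,e_2$ be the standard basis of $\U^2$. The rule
$$
c\mapsto c(ye_1,ze_2)-c(ze_2,ye_1)
$$
defines a $D$-linear map from $\HH^2(G)$ to the differential polynomials in $y,z$. It sends $c_n$ to $2\,\partial_1^ny\,\partial_1^nz$.

Encode $\partial^\beta y\,\partial^\gamma z$ by the monomial $\xi^\beta\eta^\gamma$. Then $\partial^\gamma((\partial^\beta y)z)$ becomes $(\xi+\eta)^\gamma\xi^\beta$, and these polynomials form a basis of $\U[\xi,\eta]$. So the bilinear differential polynomials form a free $D$-module with basis $(\partial^\beta y)z$, $\beta\in\N^m$. In this basis, $\partial_1^ny\,\partial_1^nz$ has the coefficient $(-1)^n$ at $(\partial_1^{2n}y)z$. Hence the submodule of $\HH^2(G)$ generated by all $c_n$ is not finitely generated. Since $D$ is Noetherian, neither is $\HH^2(G)$. Now apply Theorem~\ref{thm:exist}(1).
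\end{proof}

\section{Non-central extensions of simple LDAGs}\label{sec:Noncentral}
Let $G=H(K)$ and $r=\tau(G)$, and use adapted coordinates. Let $\fh$ be the Lie algebra of $H$ over $\Q$, and $\theta$ its highest root. Tensor products in this section are over~$\Q$.

An \emph{elementary module} is a non-zero closed $G$-stable subgroup $A\subset V\otimes\U$, where $V$ is an irreducible $H$-module over $\Q$. We write $\Ext(G,A)$ for the group of classes of extensions of LDAGs $A\hookrightarrow E\twoheadrightarrow G$ that induce the given action.

\begin{theorem}\label{thm:noncentral}
Let $A\subset V\otimes\U$ be an elementary module. Then $\Ext(G,A)\ne0$ exactly in the following cases:
\begin{enumerate}
\item[(a)] $r\ge2$, $V$ is trivial, and $\Hom(K,A)\ne0$;
\item[(b)] $r\ge2$, $V$ is non-trivial, and $V$ occurs in the kernel of the bracket $\fh\otimes\fh\to\fh$;
\item[(c)] $r=1$, and $V$ has highest weight $(1+\langle\alpha,\theta^\vee\rangle)\theta-\alpha$ for a simple root $\alpha$ that is not orthogonal to~$\theta$.
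\end{enumerate}
\end{theorem}

For example, if $m=1$, then $\SL_2(\U)$ has a non-split extension by its irreducible representation of dimension $5$, and by no other irreducible representation.

\begin{corollary}\label{cor:levi}
Let $N\hookrightarrow E\twoheadrightarrow G$ be an extension with $N$ unipotent. There is a series $N=N_1\supset\cdots\supset N_n=1$ of closed normal subgroups of $E$ such that $[N,N_i]\subset N_{i+1}$ and the $G$-modules $N_i/N_{i+1}$ are elementary. If, for one such series, none of these modules satisfies {\rm(a)}, {\rm(b)} or {\rm(c)}, then the extension splits. All extensions of $G$ by unipotent groups split if and only if $r=0$.
\end{corollary}
\begin{proof}
Embed $E$ in a general linear group and take the Zariski closures $\overline N\subset\overline E$. Refine the lower central series of $\overline N$ so that its quotients are irreducible $\overline E$-modules. These are irreducible representations of $G$, hence of $G^\natural$. The group $U_G$ acts trivially on them, so they have the form $V\otimes\U$. Intersect the series with $N$ and delete repetitions.

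Under the stated hypothesis, $E/N_2\to G$ splits by Theorem~\ref{thm:noncentral}. The preimage in $E$ of a complement is an extension of $G$ by $N_2$, and we conclude by induction. If $r=0$, the hypothesis always holds. If $r\ge1$, there is a $V$ as in (b) or (c): the weights in (c) lie in the root lattice, and in (b) one can take the highest weight $2\theta$.
\end{proof}

\subsection{Reduction to Lie algebra homology}
Let $\fm=(t_1,\ldots,t_r)\subset\Q[t_1,\ldots,t_r]$ and $\fn=\fh\otimes\fm$. The $\fh$-module $\Ho_2(\fn)=\bigoplus_j\Ho_2(\fn)_j$ is graded by the degree in~$t$.

\begin{proposition}\label{prop:ext}
If $V$ is non-trivial, then $A=V\otimes B$ for a non-zero closed $K$-subspace $B\subset\U$, and
$$
\Ext(G,A)\simeq\bigoplus_j\Hom_\fh(\Ho_2(\fn)_j,V)\otimes B.
$$
\end{proposition}
\begin{proof}
The group $A$ is a $\Q$-subspace, and $H(\Q)$ spans $\End_\Q(V)$ by Burnside's theorem. Hence $A=V\otimes B$ for a closed subgroup $B\subset\U$. For $a\in K$, the operator $\log u_\alpha(a)=aX_\alpha$ is a polynomial in $u_\alpha(a)$ over $\Q$, so it preserves $A$. The root vector $X_\alpha$ is non-zero on $V$, so $aB\subset B$.

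Next we show that $B$ is the kernel of a $K$-linear morphism. Let $\mathfrak a\subset D$ be the left ideal of operators that vanish on $B$. It is stable under $L\mapsto Lx_i-x_iL$ for $i\le r$. Write $L\in\mathfrak a$ as $\sum_{\beta\in\N^r}\partial^\beta L_\beta$ with $L_\beta\in\U[\partial_{r+1},\ldots,\partial_m]$. Take $\beta$ of maximal degree with $L_\beta\ne0$, and commute $L$ with each $x_i$ exactly $\beta_i$ times. The result is $\beta!L_\beta$, so $L_\beta\in\mathfrak a$. By induction, all $L_\beta$ lie in $\mathfrak a$. Thus $\mathfrak a$ is generated by finitely many $K$-linear operators. They define a $K$-linear morphism $\Lambda:\U\to\U^n$ with kernel~$B$.

Let $J$ be the group scheme $R\mapsto H(R[[t_1,\ldots,t_r]])$ over $\Q$. By \eqref{eq:jets}, $\U\{G\}=\Q[J]\otimes\U$. The ring $\Q[J]$ is generated by derivatives of functions in $\Q[H]$, so its elements take values in $K$ on $G$. Consequently:
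\begin{itemize}
\item[($**$)] if $u=\sum\phi_i\otimes b_i$ with $\phi_i\in\Q[J^p]\otimes V$ and $b_i\in\U^q$, and $\sigma:\U^q\to\U$ is any $K$-linear map, then $\sigma\circ u$ is the differential polynomial map $\sum\phi_i\otimes\sigma(b_i)$ on $G^p$.
\end{itemize}
Here and below we write $\sigma$ and $\Lambda$ for $\id_V\otimes\sigma$ and $\id_V\otimes\Lambda$. Taking for $\sigma$ a projection of $\U$ onto $B$, we see that the differential polynomial maps $G^p\to A$ form the space $\Q[J^p]\otimes V\otimes B$.

Now let $\pi:E\to G$ be an extension by $A$. Lemma~\ref{lem:lift}, applied to the coordinates on $V\otimes\U$, gives a differential polynomial map $f:E\to V\otimes\U$ with $f(ae)=a+f(e)$. The map $\Lambda f$ is $A$-invariant, so it comes from $G$. Choose a $K$-linear $\sigma:\U^n\to\U$ with $\Lambda\sigma\Lambda=\Lambda$. By ($**$), $f':=f-\sigma\Lambda f$ is differential polynomial. It takes values in $A$ and satisfies $f'(ae)=a+f'(e)$. So $e\mapsto f'(e)^{-1}e$ induces a differential polynomial section of~$\pi$.

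Thus $\Ext(G,A)$ is the second cohomology of the complex of differential polynomial cochains, which is $\Q[J^\bullet]\otimes V\otimes B$. That is, $\Ext(G,A)=\Ho^2(J,V)\otimes B$.

The group $J$ is the limit of the algebraic groups $U_l\rtimes H$, where $U_l$ is unipotent with Lie algebra $\fh\otimes\fm/\fm^l$ and acts trivially on $V$. By Hochschild~\cite[Section 5]{Hochschild}, the rational cohomology $\Ho^2(U_l\rtimes H,V)$ equals $\Ho^2(\Lie U_l,V)^H$. In the limit we get the cohomology of the $\fh$-invariant cochains $\bigwedge^\bullet\fn\to V$ that vanish in large degree. So $\Ho^2(J,V)=\bigoplus_j\Hom_\fh(\Ho_2(\fn)_j,V)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:noncentral}}
If $V$ is trivial, the extensions are central and Corollary~\ref{cor:split}(1) applies. Let $V$ be non-trivial. By Proposition~\ref{prop:ext}, we must decide when $V$ occurs in $\Ho_2(\fn)$. For $r=0$ we have $\fn=0$.

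For $r=1$ we use the theorem of Garland and Lepowsky~\cite[Theorem 8.6]{GL}. It says that $\Ho_p(\fh\otimes t\Q[t])$ is the sum of the irreducible modules whose highest weights are the restrictions to $\fh$ of $w\hat\rho-\hat\rho$. Here $\hat\rho$ is the affine Weyl vector, and $w$ runs over the elements of length $p$ in the affine Weyl group all of whose reduced expressions begin with the affine reflection $s_0$. For $p=2$ these are the $s_0s_\alpha$ with $\alpha$ simple and $\langle\alpha,\theta^\vee\rangle\ne0$. The affine simple root $\alpha_0$ restricts to $-\theta$. So $w\hat\rho-\hat\rho=-\alpha_0-s_0\alpha$ restricts to $(1+\langle\alpha,\theta^\vee\rangle)\theta-\alpha$. This gives~(c).

Let $r\ge2$. Since $\bigwedge^3\fn$ starts in degree $3$, the part of $\Ho_2(\fn)$ of multidegree $t_1t_2$ is $\Ker(\fh\otimes\fh\to\fh)$. So every $V$ in (b) occurs. Conversely, $\bigwedge^2\fn$ is a sum of submodules of $\fh\otimes\fh$. It remains to exclude $V=\fh$ when $\fh$ occurs only once in $\fh\otimes\fh$.

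In that case, an invariant $2$-cochain on $\fn$ with values in $\fh$ has the form
$$
(Xa,Yb)\mapsto[X,Y]\,\phi(a,b),
$$
where $\phi$ is a symmetric bilinear form on $\fm$. Recall that $\fn$ acts trivially on the coefficients. Choose $X,Y$ with $[[X,Y],X]\ne0$. The cocycle identity for $Xa$, $Yb$, $Xe$, with $a,b,e\in\fm$, gives $\phi(ab,e)=\phi(be,a)$. Together with symmetry, this implies that
$$
\phi(a,b)=\phi(t_i,ab/t_i)
$$
for all monomials $a,b\in\fm$ and every variable $t_i$ dividing $ab$. So $\phi(a,b)=\psi(ab)$ for a linear form $\psi$ on $\fm$, and the cocycle is the coboundary of $Xa\mapsto-\psi(a)X$. Hence $\fh$ does not occur in $\Ho_2(\fn)$.\qed

\begin{thebibliography}{99}

\bibitem{AC} T.~Alt{\i}nel, G.~Cherlin, \emph{On central extensions of algebraic groups}, J. Symbolic Logic \textbf{64} (1999), 68--74.

\bibitem{BDK} B.~Bakalov, A.~D'Andrea, V.~G.~Kac, \emph{Theory of finite pseudoalgebras}, Adv. Math. \textbf{162} (2001), 1--140.

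\bibitem{BKV} B.~Bakalov, V.~G.~Kac, A.~A.~Voronov, \emph{Cohomology of conformal algebras}, Comm. Math. Phys. \textbf{200} (1999), 561--598.

\bibitem{Buium} A.~Buium, \emph{Differential Algebraic Groups of Finite Dimension}, Lecture Notes in Math. 1506, Springer, 1992.

\bibitem{BCM} R.~F.~Bustamante Medina, Z.~Chatzidakis, S.~Montenegro, \emph{Groups definable in partial differential fields with an automorphism}, arXiv:2104.10632.

\bibitem{Cassidy} P.~J.~Cassidy, \emph{Differential algebraic groups}, Amer. J. Math. \textbf{94} (1972), 891--954.

\bibitem{CassidyRep} P.~J.~Cassidy, \emph{The differential rational representation algebra on a linear differential algebraic group}, J. Algebra \textbf{37} (1975), 223--238.

\bibitem{CassidyClassification} P.~J.~Cassidy, \emph{The classification of the semisimple differential algebraic groups and the linear semisimple differential algebraic Lie algebras}, J. Algebra \textbf{121} (1989), 169--238.

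\bibitem{JH} P.~J.~Cassidy, M.~F.~Singer, \emph{A Jordan--H\"older theorem for differential algebraic groups}, J. Algebra \textbf{328} (2011), 190--217.

\bibitem{FM} J.~Freitag, A.~Minchenko, \emph{Superstability and central extensions of algebraic groups}, Ann. Pure Appl. Logic \textbf{167} (2016).

\bibitem{GL} H.~Garland, J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem{Hochschild} G.~Hochschild, \emph{Cohomology of algebraic linear groups}, Illinois J. Math. \textbf{5} (1961), 492--519.

\bibitem{Kassel} C.~Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984), 265--275.

\bibitem{LMNS} A.~Losev, G.~Moore, N.~Nekrasov, S.~Shatashvili, \emph{Central extensions of gauge groups revisited}, arXiv:hep-th/9511185.

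\bibitem{Min} A.~Minchenko, \emph{On central extensions of simple differential algebraic groups}, arXiv:1401.0522.

\bibitem{MinAbs} A.~Minchenko, \emph{Central extensions of simple linear differential algebraic groups}, AMS meeting abstract 1100-35-171, 2014.

\bibitem{MOS} A.~Minchenko, A.~Ovchinnikov, M.~F.~Singer, \emph{Unipotent differential algebraic groups as parameterized differential Galois groups}, arXiv:1301.0092.

\bibitem{Pillay} A.~Pillay, \emph{Some foundational questions concerning differential algebraic groups}, Pacific J. Math. \textbf{179} (1997), 179--200.

\bibitem{Rosenlicht} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem{Singer} M.~F.~Singer, \emph{Linear algebraic groups as parameterized Picard--Vessiot Galois groups}, J. Algebra \textbf{373} (2013), 153--161.

\bibitem{Waterhouse} W.~C.~Waterhouse, \emph{Introduction to Affine Group Schemes}, Graduate Texts in Math. 66, Springer, 1979.

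\end{thebibliography}

\end{document}
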